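\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{example}[subsection]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Prime structure algebras]{Prime structure algebras and left non-degenerate solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang-Baxter equation, structure algebra, prime ring, cancellative monoid, shelf; MSC Codes: 16T25, 16S36, 16N60 and 20M25}

\begin{abstract}
Let $(X,r)$ be a finite left non-degenerate set-theoretic solution of the Yang-Baxter equation, with structure monoid $M$, and let $K$ be a field. For bijective $r$, the algebra $K[M]$ is known to be prime only when $r$ is involutive. Colazzo, Jespers, Kubat and Van Antwerpen extended this to non-bijective solutions under an extra hypothesis, and asked whether that hypothesis is automatic. We show that it is not, and we determine all solutions with a prime structure algebra. The criterion is a finite condition on $r$ and does not depend on $K$. The smallest non-involutive examples have four elements. The main step is a description of all solutions with a cancellative structure monoid by regular subgroups of certain affine groups, which extends the description of monoids of $I$-type. In contrast, we prove that finite global dimension of $K[M]$ always forces $r$ to be involutive.
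\end{abstract}

\maketitle

\section{Introduction}

The Yang-Baxter equation originates in mathematical physics and has become a source of problems in ring theory, group theory and knot theory. Drinfeld \cite{Dr} proposed the study of its set-theoretic solutions. Such a solution is a set $X$ together with a map $r:X^2\to X^2$ for which
$$(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).$$
Write $r(x,y)=(\lambda_x(y),\rho_y(x))$. The solution is left non-degenerate if all maps $\lambda_x$ are bijective, and non-degenerate if all maps $\rho_y$ are bijective too. It is involutive if $r^2=\id$. Its structure monoid is
$$M=M(X,r)=\langle X\mid x\circ y=\lambda_x(y)\circ\rho_y(x)\rangle ,$$
and its structure algebra over a field $K$ is the monoid algebra $K[M]$. All solutions in this paper are finite and non-empty.

The involutive non-degenerate case is well understood. Gateva-Ivanova and Van den Bergh \cite{GV} proved that $K[M]$ is then a Noetherian domain of finite global dimension. The monoids that occur are the monoids of $I$-type. By work of Etingof, Schedler and Soloviev \cite{ESS} and of Jespers and Okni\'nski \cite{JO}, their groups of fractions are the subgroups of $\Z^k\rtimes\Sym_k$ that act regularly on $\Z^k$, where $k=|X|$. For bijective non-degenerate solutions, Jespers, Kubat and Van Antwerpen \cite{JKV} obtained a strong converse: if $K[M]$ is merely prime, then $r$ is involutive.

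Attention has since turned to left non-degenerate solutions that need not be bijective \cite{CJV,CJVV}. For idempotent ones, Colazzo, Jespers, Kubat, Van Antwerpen and Verwimp \cite{Idem} showed that $M$ is cancellative exactly when the diagonal map $q(x)=\lambda_x^{-1}(x)$ is constant. The general case was studied by Colazzo, Jespers, Kubat and Van Antwerpen \cite{CJKV}. They proved that $K[M]$ is always left Noetherian, and that it is a domain only if $r$ is involutive. The problem of when $K[M]$ is prime was left open. They showed that $r$ is involutive if and only if $K[M]$ is prime and a certain finite group $\Omega_\lambda$ is trivial, and that the last condition can be dropped if $q$ is bijective. They asked whether it can always be dropped. This amounts to asking whether a prime structure algebra forces $r$ to be involutive. They also proved that finite global dimension forces $r$ to be involutive, provided that $K[M]$ is right Noetherian.

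In this paper we solve the primeness problem for all finite left non-degenerate solutions. We first determine when the derived monoid of a solution is left cancellative (Theorem~\ref{leftcanc}). The answer consists of two conditions on the components $X_1,\dots,X_k$ of the derived shelf. Next we prove that $M$ is cancellative if and only if, in addition, $q$ has exactly $k$ periodic points (Theorem~\ref{canc}). All solutions of this kind are constructed from regular subgroups of an affine group (Theorem~\ref{classif}). Their groups of fractions are matched products of a group of $I$-type and a finite group $\Omega$. We then show that $K[M]$ is prime if and only if $M$ is cancellative and $\Omega$ permutes the components faithfully (Theorem~\ref{prime}). Every finite permutation group occurs as $\Omega$, so the question of \cite{CJKV} has a negative answer. Finally, we remove the right Noetherian hypothesis from the result on global dimension (Theorem~\ref{gldim}).

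\section{A description of left cancellative derived monoids}

We begin with the notation. A \emph{shelf} $(X,\sigma)$ is a set $X$, here always finite, with maps $\sigma_y:X\to X$, for $y\in X$, such that $\sigma_z\sigma_y=\sigma_{\sigma_z(y)}\sigma_z$. Equivalently, $s(x,y)=(y,\sigma_y(x))$ is a solution. The \emph{derived monoid} is
$$A=\langle X\mid x+y=y+\sigma_y(x)\rangle .$$
It is written additively, although it need not be commutative. Each endomorphism of the shelf extends to an endomorphism of $A$. For $a=x_1+\dots+x_l$, the endomorphism $\sigma_a=\sigma_{x_l}\cdots\sigma_{x_1}$ is well defined, and
\begin{equation}\label{basic}
a+b=b+\sigma_b(a),\qquad \sigma_{a+b}=\sigma_b\sigma_a,\qquad f\sigma_a=\sigma_{f(a)}f
\end{equation}
for all $a,b\in A$ and all endomorphisms $f$ of the shelf.

The \emph{components} $X_1,\dots,X_k$ are the classes of the equivalence relation generated by $x\sim\sigma_y(x)$, for $x,y\in X$. Every $\sigma_a$ maps each component into itself. Let $e_1,\dots,e_k$ be the standard basis of $\N^k$, where $0\in\N$, and put $\one=e_1+\dots+e_k$. There is a homomorphism $\deg:A\to\N^k$ that sends $X_i$ to $e_i$. For $n\in\N^k$ we write $A_n=\{a\in A\mid\deg a=n\}$ and $\supp n=\{i\mid n_i>0\}$. Throughout, $N=|X|!$. So $f^N$ is idempotent for every map $f:X\to X$.

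\begin{definition}
A shelf is \emph{admissible} if the following conditions hold whenever $x,y,y'$ belong to the same component:
\begin{enumerate}
\item[(A1)] $\sigma_y^N(x)=y$;
\item[(A2)] if $\sigma_y(x)=\sigma_{y'}(x)$, then $y=y'$.
\end{enumerate}
A \emph{section} of a shelf is a set $T=\{t_1,\dots,t_k\}$ with $t_i\in X_i$ and $\sigma_{t_i}(t_j)=t_j$ for all $i,j$. The set of all sections is denoted by $\Lambda$.
\end{definition}

The elements of a section $T$ commute in $A$. For $n\in\N^k$ we put
$$n\cdot T=n_1t_1+\dots+n_kt_k .$$
The aim of this section is to show that $A$ is left cancellative precisely when the shelf is admissible. Both properties imply that $\sigma_x(x)=x$ for all $x$. Indeed, $x+x=x+\sigma_x(x)$, while (A1) gives $\sigma_x(x)=\sigma_x^{N+1}(x)=\sigma_x^N(\sigma_x(x))=x$.

\begin{lemma}\label{spindle}
Assume that $\sigma_x(x)=x$ for all $x\in X$. Let $a\in A$ and $x,y\in X$. The following properties hold.
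\begin{enumerate}
\item $\sigma_a(a)=a$.
\item If $x$ occurs at least $j$ times in a word representing $a$, then $a\in jx+A$.
\item If $Nx=Ny$, then $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $b\in A$ we have $b+x=x+\sigma_x(b)=\sigma_x(x+b)$. Let $a=x_1+\dots+x_l$. Applying this identity $l$ times gives
$$a=\sigma_{x_l}(x_l+x_1+\dots+x_{l-1})=\dots=\sigma_{x_l}\cdots\sigma_{x_1}(x_1+\dots+x_l).$$

(2) Let $j\ge1$. Write $a=b+x+c$, with $x$ occurring at least $j-1$ times in a word for $b$. By induction, $b=(j-1)x+b'$. Hence $a=x+\sigma_x(b)+c=jx+\sigma_x(b')+c$.

(3) The idempotent endomorphism $f=\sigma_x^N=\sigma_y^N$ fixes $x$ and $y$, and $\sigma_y$ permutes $Y=f(X)$. Choose a sequence of words from $y+\dots+y$ to $x+\dots+x$ in which consecutive words differ by one defining relation. After applying $f$, we may assume that all letters lie in $Y$. Now $s(y,y)=(y,y)$, and $(y,y)$ has no other preimage under $s$ in $Y^2$, because $\sigma_y$ is injective on $Y$. So the sequence is constant and $x=y$.
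\end{proof}

\begin{lemma}\label{normal}
Assume that (A1) holds, and let $a\in A_n$. The following properties hold.
\begin{enumerate}
\item $\Lambda\neq\emptyset$, and $\sigma_a(T)\in\Lambda$ for every $T\in\Lambda$.
\item $\sigma_a^N$ is constant on $X_i$ for every $i\in\supp n$.
\item $a=n\cdot T$ for some $T\in\Lambda$. For any such $T$ and any $i\in\supp n$, the element $t_i$ is the unique fixed point of $\sigma_a$ in $X_i$.
\item $(Nn)\cdot T+a=((N+1)n)\cdot\sigma_a(T)$ for every $T\in\Lambda$.
\end{enumerate}
In particular, every element of $X$ lies in a section, $|A_n|$ depends only on $\supp n$, and $|A_n|=|\Lambda|$ if all $n_i$ are positive.
\end{lemma}

\begin{proof}
(1) Choose $x_i\in X_i$. By (A1), the endomorphism $\sigma_{x_k}^N\cdots\sigma_{x_1}^N$ is constant on each component. Its image is a subshelf that meets each component in one element, and so it is a section. The second claim holds because $\sigma_a$ is an endomorphism that preserves each component.

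(2) By Lemma~\ref{spindle}(2), $Na=Nx+b$ for some $x\in X_i$ and $b\in A$. So $\sigma_a^N=\sigma_b\sigma_x^N$, and this map is constant on $X_i$.

(3) Choose $T'\in\Lambda$ and put $T=\sigma_a^N(T')$. By (2), $\sigma_a^N$ maps $X_i$ to $t_i$ for $i\in\supp n$. Lemma~\ref{spindle}(1) then gives $a=\sigma_a^N(a)=n\cdot T$. Whenever $a=n\cdot T$, the map $\sigma_a$ fixes $T$ pointwise. By (2), it has at most one fixed point in $X_i$ for $i\in\supp n$.

(4) Put $c=(Nn)\cdot T$ and let $i\in\supp n$. On $X_i$ the map $\sigma_c$ is constant with value $t_i$. Thus $\sigma_{c+a}=\sigma_a\sigma_c$ is constant on $X_i$ with value $\sigma_a(t_i)$. Now apply (3) to $c+a$.
\end{proof}

\begin{lemma}\label{inject}
Let $(X,\sigma)$ be admissible and let $n\in\N^k$.
\begin{enumerate}
\item If $i\in\supp n$ and $x\in X_i$, then $a\mapsto x+a$ is a bijection $A_n\to A_{n+e_i}$.
\item For every $T\in\Lambda$, the map $A_n\to\Lambda:a\mapsto\sigma_a(T)$ is injective. It is bijective if all $n_i$ are positive.
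\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\sigma_{x+y}(x)=\sigma_y(x)$. So, by (A2), the elements $x+y$ with $y\in X_i$ are distinct. As $|A_{2e_i}|=|A_{e_i}|=|X_i|$, it follows that $A_{2e_i}=x+X_i$. By Lemma~\ref{normal}(3),
$$A_{n+e_i}=A_{2e_i}+A_{n-e_i}\subseteq x+A_n .$$
The map is therefore surjective. It is bijective because $|A_n|=|A_{n+e_i}|$.

(2) Let $a,b\in A_n$ with $\sigma_a(T)=\sigma_b(T)$, and put $c=(Nn)\cdot T$. Lemma~\ref{normal}(4) gives $c+a=c+b$. By (1), the letters of $c$ can be cancelled one at a time, so $a=b$. The last claim follows by counting.
\end{proof}

\begin{theorem}\label{leftcanc}
The derived monoid of a finite shelf is left cancellative if and only if the shelf is admissible.
\end{theorem}

\begin{proof}
Suppose that the shelf is admissible and that $c+a=c+b$. Then $\deg a=\deg b$ and $\sigma_a(\sigma_c(T))=\sigma_b(\sigma_c(T))$ for $T\in\Lambda$. So $a=b$ by Lemma~\ref{inject}(2).

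Conversely, suppose that $A$ is left cancellative. Then Lemma~\ref{spindle} applies. Choose $c\in A$ such that the subshelf $Y=\sigma_c(X)$ has minimal cardinality. For $x\in Y$ we have $\sigma_{c+x}(X)=\sigma_x(Y)\subseteq Y$. So $\sigma_x$ permutes $Y$, and $\sigma_x^N$ is the identity on $Y$. Hence, for $x,y\in Y$,
$$y+Nx=Nx+y=y+N\sigma_y(x).$$
Left cancellation and Lemma~\ref{spindle}(3) give $\sigma_y(x)=x$. Thus the elements of $Y$ commute in $A$. Moreover, for arbitrary $x,y\in X$,
$$\sigma_c(\sigma_y(x))=\sigma_{\sigma_c(y)}(\sigma_c(x))=\sigma_c(x).$$
So $\sigma_c$ is constant on each component, and $\sigma_c(a)$ depends only on $\deg a$. By Lemma~\ref{spindle}(1),
$$c+a=a+\sigma_a(c)=\sigma_a(a+c)=\sigma_a(c+\sigma_c(a)).$$
Cancelling $c$, we conclude that every $a\in A$ is determined by the pair $(\deg a,\sigma_a)$.

Now let $x,y$ belong to the same component and put $x'=\sigma_y^N(x)$. Since $\sigma_y^N(x')=x'$, the elements $u=Nx'$ and $v=Ny$ commute. They have the same degree, and $\sigma_u,\sigma_v$ are commuting idempotents. By the previous paragraph, $u+v+u=u+v+v$. So $u=v$, and Lemma~\ref{spindle}(3) yields $x'=y$. This proves (A1).

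Lemma~\ref{normal} is now available. Part (4), applied to a section containing $x$, gives $Nx+y=(N+1)\sigma_y(x)$ for all $y$ in the component of $x$. So (A2) follows by left cancellation.
\end{proof}

\section{Cancellative structure monoids and matched products}

In this section we describe all left non-degenerate solutions with a cancellative structure monoid. We first recall the link with the previous section (see \cite{CJV,CJVV}, or \cite[Section 2]{CJKV}).

Let $(X,r)$ be a left non-degenerate solution. The maps
$$\sigma_y(x)=\lambda_y\big(\rho_{\lambda_x^{-1}(y)}(x)\big)$$
define a shelf, called the \emph{derived shelf}. The map $x\mapsto\lambda_x$ extends to a homomorphism $M\to\Aut(X,\sigma):a\mapsto\lambda_a$. There is a length preserving bijection between $M$ and $A$ that is the identity on $X$. We use it to identify these two sets, and then
\begin{equation}\label{circ}
a\circ b=a+\lambda_a(b).
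\end{equation}
In particular, $M$ is left cancellative if and only if $A$ is. Also $a\circ M=a+A$. So, by (\ref{basic}), any two principal right ideals of $M$ intersect.

Conversely, let $(X,\sigma)$ be a shelf with automorphisms $\lambda_x$, for $x\in X$, such that
\begin{equation}\label{twist}
\lambda_x\lambda_{\lambda_x^{-1}(y)}=\lambda_y\lambda_{\lambda_y^{-1}\sigma_y(x)} .
\end{equation}
Then
\begin{equation}\label{solution}
r(x,y)=\big(\lambda_x(y),\ \lambda_{\lambda_x(y)}^{-1}\sigma_{\lambda_x(y)}(x)\big)
\end{equation}
is a left non-degenerate solution with derived shelf $(X,\sigma)$; see \cite{DRS}. Indeed, the bijection $(x,y,z)\mapsto(x,\lambda_x(y),\lambda_x\lambda_y(z))$ conjugates $r\times\id$ to $s\times\id$ and $\id\times r$ to $\id\times s$. Every left non-degenerate solution has the form (\ref{solution}), and $(x,y)\mapsto(x,\lambda_x(y))$ conjugates $r$ to $s$.

Recall that $q(x)=\lambda_x^{-1}(x)$. We denote by $P$ the set of periodic points of $q$.

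\begin{lemma}\label{periodic}
Let $(X,r)$ be a left non-degenerate solution. The following properties hold.
\begin{enumerate}
\item $t\in P$ if and only if $\lambda_{jt}=\id$ for some $j\ge1$. In this case the same holds for every multiple of $j$.
\item $\sigma_x(P)\subseteq\lambda_x(P)$ for every $x\in X$.
\item $P$ meets every component of the derived shelf.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{circ}), $(j+1)t=jt\circ\lambda_{jt}^{-1}(t)$. Induction gives $q^j(t)=\lambda_{jt}^{-1}(t)$. So $\lambda_{jt}=\id$ implies $q^j(t)=t$. Conversely, if $q^j(t)=t$, then $\lambda_{jt}$ fixes $t$. Hence $ljt$ is the $l$-th power of $jt$ in $M$, and $\lambda_{ljt}=\lambda_{jt}^l$ for all $l\geq 1$. Both claims follow.

(2) Let $\lambda_{jt}=\id$ and put $t'=\lambda_x^{-1}\sigma_x(t)$. Then
$$jt\circ x=jt+x=x+j\sigma_x(t)=x\circ jt'.$$
Applying $\lambda$ gives $\lambda_{jt'}=\id$, and so $t'\in P$.

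(3) The finite group generated by the maps $\lambda_x$ permutes the components. By (2), the set of components that meet $P$ is invariant under this group. For $x\in X$, the periodic point $q^N(x)$ lies in the orbit of $x$. So the component of $x$ meets $P$.
\end{proof}

The group $\Aut(X,\sigma)$ permutes the sections. It also permutes the components, and so it acts on $\Z^k$ by permuting the coordinates. Hence the group
$$\Gamma=\Z^k\rtimes\Aut(X,\sigma)$$
acts on $\Z^k\times\Lambda$ by $(n,f)(m,T)=(n+f(m),f(T))$. By (\ref{circ}), the map
$$\iota:M\to\Gamma:a\mapsto(\deg a,\lambda_a)$$
is a monoid homomorphism.

\begin{theorem}\label{canc}
Let $(X,r)$ be a finite left non-degenerate solution whose derived shelf has $k$ components. The following conditions are equivalent.
\begin{enumerate}
\item $M$ is cancellative.
\item The derived shelf is admissible and $|P|=k$.
\end{enumerate}
If they hold, then $\iota$ is injective, $P$ is a section, and $\lambda_a(P)=\sigma_a(P)$ for all $a\in M$. Furthermore, the group $G$ generated by $\iota(M)$ is obtained from $\iota(M)$ by inverting one central element, and it acts regularly on $\Z^k\times\Lambda$.
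\end{theorem}

\begin{proof}
Fix a multiple $j\ge2$ of $N$ such that $\lambda_{jt}=\id$ for all $t\in P$.

Assume (1). The shelf is admissible by Theorem~\ref{leftcanc}. Let $t,t'\in P$ belong to the same component. By (A1),
$$jt\circ jt'=jt+jt'=jt'+j\sigma_{t'}^j(t)=jt'+jt'=jt'\circ jt' .$$
So $jt=jt'$, and $t=t'$ by Lemma~\ref{normal}(3). Together with Lemma~\ref{periodic}(3), this gives $|P|=k$.

Assume (2). Then $P$ meets each component exactly once. The same is true for $\sigma_x(P)$ and $\lambda_x(P)$, so these two sets are equal by Lemma~\ref{periodic}(2). If $\sigma_b(P)=\lambda_b(P)$ and $a=x\circ b=x+\lambda_x(b)$, then
$$\sigma_a(P)=\sigma_{\lambda_x(b)}\sigma_x(P)=\sigma_{\lambda_x(b)}\lambda_x(P)=\lambda_x\sigma_b(P)=\lambda_a(P).$$
By induction, $\sigma_a(P)=\lambda_a(P)$ for all $a$. If $T\in\Lambda$ and $a=(N\one)\cdot T$, then $\sigma_a(P)=T$. So $P=\lambda_a^{-1}(T)$ is a section. We now have
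\begin{equation}\label{orbit}
\iota(a)(0,P)=(\deg a,\sigma_a(P)).
\end{equation}
By Lemma~\ref{inject}(2), the right hand side determines $a$. Thus $\iota$ embeds $M$ in a group, and (1) follows.

It remains to prove the claims on $G$. We identify $M$ with $\iota(M)$. Write $P=\{t_1,\dots,t_k\}$ with $t_i\in X_i$. Then $jt_i=(je_i,\id)$, and
$$z=jt_1\circ\dots\circ jt_k=(j\one,\id)$$
is central in $\Gamma$. By Lemma~\ref{inject}(1), $z\in x+A=x\circ M$ for every $x\in X$. Hence $G=\{az^{-l}\mid a\in M,\ l\ge0\}$. By (\ref{orbit}) and Lemma~\ref{inject}(2), the set $M(0,P)$ contains every $(n,T)$ with all $n_i>0$. Applying powers of $z^{-1}$ shows that $G$ is transitive. If $az^{-l}$ fixes $(0,P)$, then $a(0,P)=z^l(0,P)$, and so $a=z^l$. Therefore $G$ acts regularly.
\end{proof}

Every regular subgroup of $\Gamma$ arises in this way. If all $\sigma_y$ are the identity, then $\Lambda=\{X\}$ and $\Gamma=\Z^k\rtimes\Sym_k$. In that case the next result is the known description of involutive solutions \cite{ESS,JO}.

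\begin{theorem}\label{classif}
Let $(X,\sigma)$ be a finite admissible shelf. The assignment $r\mapsto(G,P)$ is a bijection between
\begin{enumerate}
\item the left non-degenerate solutions on $X$ with derived shelf $(X,\sigma)$ and with cancellative structure monoid, and
\item the pairs formed by a subgroup of $\Gamma$ that acts regularly on $\Z^k\times\Lambda$ and a section.
\end{enumerate}
The solution belonging to $(G,P)$ is given by (\ref{solution}), where $(\deg x,\lambda_x)$ is the unique element of $G$ that maps $(0,P)$ to $(\deg x,\sigma_x(P))$.
\end{theorem}

\begin{proof}
By (\ref{orbit}), a solution as in (1) is recovered from $(G,P)$ in the stated way. So the assignment is injective.

Let $G$ be a regular subgroup of $\Gamma$ and let $T$ be a section. For $a\in A$, let $g_a$ be the element of $G$ with $g_a(0,T)=(\deg a,\sigma_a(T))$. Define $\lambda_a$ by $g_a=(\deg a,\lambda_a)$. Then $\lambda_a(T)=\sigma_a(T)$, and so
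$$\lambda_a\sigma_b(T)=\sigma_{\lambda_a(b)}\lambda_a(T)=\sigma_{\lambda_a(b)}\sigma_a(T)=\sigma_{a+\lambda_a(b)}(T).$$
By regularity,
\begin{equation}\label{hom}
g_ag_b=g_{a+\lambda_a(b)} .
\end{equation}
In particular, the two sides of (\ref{twist}) are $\lambda_{x+y}$ and $\lambda_{y+\sigma_y(x)}$, and these are equal. So (\ref{solution}) defines a solution $r$ with derived shelf $(X,\sigma)$.

By (\ref{circ}), (\ref{hom}) and induction on the length, the map $\iota$ of this solution is $a\mapsto g_a$. It is injective by Lemma~\ref{inject}(2), so $M$ is cancellative. The group generated by $\iota(M)$ is contained in $G$ and is transitive by Theorem~\ref{canc}. Hence it equals $G$. Finally, let $t\in P$ and choose $j\ge N$ with $\lambda_{jt}=\id$. By (A1), $t\in\sigma_{jt}(T)=\lambda_{jt}(T)=T$. As $|P|=k$, we get $P=T$.
\end{proof}

\begin{corollary}\label{matched}
Assume that $M$ is cancellative, and put
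$$H=\{(n,f)\in G\mid f(P)=P\},\qquad \Omega=\{(n,f)\in G\mid n=0\}.$$
Then $G=H\Omega$ and $H\cap\Omega=1$. The group $H$ acts regularly on $\Z^k$, and the finite group $\Omega$ acts regularly on $\Lambda$. Moreover, $r$ restricts to an involutive solution on $P$, and $r$ itself is involutive if and only if $\Omega=1$.
\end{corollary}

\begin{proof}
The claims on $H$ and $\Omega$ hold because $G$ acts regularly on the product of the $G$-sets $\Z^k$ and $\Lambda$. For $t\in P$ we have $\lambda_t(P)=\sigma_t(P)=P$. So, by (\ref{solution}), $r$ restricts to $P$. The restriction is conjugate to the flip, and hence it is involutive. If $\Omega=1$, then $P$ is the only section, and $X=P$ by Lemma~\ref{normal}. Conversely, if $r$ is involutive, then so is $s$. Hence all $\sigma_y$ are the identity and $\Lambda=\{X\}$.
\end{proof}

This factorization can be viewed as an instance of the matched product decomposition of left cancellative semi-braces, due to Catino, Colazzo and Stefanelli \cite{CCS}. Indeed, identify $G$ with $\Z^k\times\Lambda$ via $g\mapsto g(0,P)$. The operation $(n,T)+(n',T')=(n+n',T')$ makes $G$ into such a semi-brace. Its brace part is $H$ and its set of idempotents is $\Omega$.

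\section{Prime structure algebras}

In this section we solve the primeness problem and give examples. Here and in the next section we use the following known results.

\begin{theorem}[\cite{CJKV}; see \cite{CJVV} for the derived monoid]\label{known}
Let $(X,r)$ be a finite left non-degenerate solution and $K$ a field. Then $K[A]$ and $K[M]$ are left Noetherian. Moreover, $K[M]$ has Gelfand-Kirillov dimension $|X|$ if and only if $r$ is involutive.
\end{theorem}

\begin{lemma}\label{primecanc}
If $K[M]$ is prime, then $M$ is cancellative.
\end{lemma}

\begin{proof}
By Theorem~\ref{known} and Goldie's theorem, $K[M]$ has a simple Artinian left ring of quotients $Q$. Choose $u\in M$ such that the right ideal $J=uQ$ has minimal length. Let $m\in M$. Then $muQ$ is a homomorphic image of $J$, so it has minimal length too. Any two principal right ideals of $M$ intersect, so $uv=muw$ for some $v,w\in M$. By minimality,
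$$J=uvQ=muwQ=muQ=mJ.$$
Thus $K[M]J\subseteq J$. If $c\in K[M]$ is regular, then $cJ\subseteq J$ has the same length as $J$. So $cJ=J$ and $c^{-1}J=J$. It follows that $J$ is a non-zero two-sided ideal of $Q$, that is, $J=Q$. Hence $mQ=Q$ for every $m\in M$, and $M$ consists of units of $Q$.
\end{proof}

For $a\in M$, let $\pi_a\in\Sym_k$ be the permutation of the components induced by $\lambda_a$. We are now ready for the main result.

\begin{theorem}\label{prime}
Let $(X,r)$ be a finite left non-degenerate solution whose derived shelf has $k$ components, and let $K$ be a field. The following conditions are equivalent.
\begin{enumerate}
\item $K[M]$ is prime.
\item The homomorphism $M\to\N^k\rtimes\Sym_k:a\mapsto(\deg a,\pi_a)$ is injective.
\item $M$ is cancellative and $\Omega$ acts faithfully on the set of components.
\item The derived shelf is admissible, $q$ has exactly $k$ periodic points, and the permutations $\pi_{\one\cdot T}$, for $T\in\Lambda$, are pairwise distinct.
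\end{enumerate}
In particular, primeness of $K[M]$ does not depend on $K$. The solutions with a prime structure algebra are exactly those obtained in Theorem~\ref{classif} from a regular subgroup $G$ on which the natural map $\Gamma\to\Z^k\rtimes\Sym_k$ is injective.
\end{theorem}

\begin{proof}
Each condition implies that $M$ is cancellative. For (1) this is Lemma~\ref{primecanc}, and for (4) it is Theorem~\ref{canc}. So we may assume that $M\subseteq G\subseteq\Gamma$ as in Theorem~\ref{canc}. Let $\Omega_0$ be the kernel of $G\to\Z^k\rtimes\Sym_k$. We show that each condition is equivalent to $\Omega_0=1$.

The group $\Omega_0$ is the kernel of the action of $\Omega$ on the components. This settles (3). Every element of $G$ has the form $az^{-l}$ with $a,z\in M$, which settles (2). The elements of $G$ of degree $\one$ form a coset $g\Omega$, which has $|\Lambda|$ elements. So they are exactly the elements $\one\cdot T$ with $T\in\Lambda$. They induce distinct permutations of the components if and only if $\Omega_0=1$. This settles (4).

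The algebra $K[G]$ is the localization of $K[M]$ at the powers of the central regular element $z$. So $K[M]$ is prime if and only if $K[G]$ is prime. By Connell's theorem \cite{Co}, a group algebra over a field is prime if and only if the group has no non-trivial finite normal subgroup. As $\Omega_0$ is finite and normal, it remains to show that it contains every finite normal subgroup $F$ of $G$. Let $g=(n,f)\in F$. We saw in the proof of Theorem~\ref{canc} that $G$ contains the translations $(je_i,\id)$ for some $j\ge1$. The commutator of $g$ with $(je_i,\id)$ is $(jf(e_i)-je_i,\id)$, and it lies in $F$. So it has finite order, and $f(e_i)=e_i$ for all $i$. Then $g^l=(ln,f^l)$ for all $l$, which forces $n=0$. Hence $g\in\Omega_0$.
\end{proof}

Condition (4) can be tested by a finite computation with $r$. Next we determine the groups of fractions that occur.

\begin{corollary}\label{groups}
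Up to isomorphism, the groups of fractions of the structure monoids of finite left non-degenerate solutions with a prime structure algebra are exactly the subgroups of $\Z^k\rtimes\Sym_k$, for $k\ge1$, that contain a subgroup acting regularly on $\Z^k$.
\end{corollary}

\begin{proof}
One direction follows from Theorem~\ref{prime} and Corollary~\ref{matched}. For the other, let $H\subseteq G\subseteq\Z^k\rtimes\Sym_k$ be subgroups with $H$ regular on $\Z^k$. The index of $H$ in $G$ is the order of the stabilizer of $0$ in $G$, so it is finite. On $X=\{1,\dots,k\}\times G/H$ put
$$\sigma_{(j,\nu)}(i,\mu)=(i,\nu).$$
This is an admissible shelf. Its components are the sets $\{i\}\times G/H$, and its sections are the sets $\{1,\dots,k\}\times\{\mu\}$. An element $g=(n,\alpha)\in G$ defines the automorphism $f_g(i,\mu)=(\alpha(i),g\mu)$, and $g\mapsto(n,f_g)$ embeds $G$ in $\Gamma$. The image acts regularly on $\Z^k\times G/H$, because $H$ acts regularly on $\Z^k$. It also maps injectively to $\Z^k\rtimes\Sym_k$. Now apply Theorems~\ref{classif} and~\ref{prime}.
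\end{proof}

The simplest case of this construction answers the question of \cite{CJKV}.

\begin{example}\label{counter}
Let $\Omega$ be a non-trivial subgroup of $\Sym_k$ and let $X=\{1,\dots,k\}\times\Omega$. Then
$$r\big((i,\alpha),(j,\beta)\big)=\big((\alpha(j),\alpha\beta),\ ((\alpha\beta)^{-1}(i),1)\big)$$
is a left non-degenerate solution that is not bijective, and $K[M]$ is prime for every field $K$. For $\Omega=\Sym_2$ it has four elements. Every left non-degenerate solution with at most three elements and a prime structure algebra is involutive.
\end{example}

\begin{proof}
In the proof of Corollary~\ref{groups}, take $H=\Z^k$ and $G=\Z^k\rtimes\Omega$. Identify $G/H$ with $\Omega$ and let $P=\{1,\dots,k\}\times\{1\}$. The generator $(i,\alpha)$ corresponds to $(e_i,\alpha)\in G$. So $\lambda_{(i,\alpha)}(j,\beta)=(\alpha(j),\alpha\beta)$, and (\ref{solution}) is the stated map. Clearly it is not surjective.

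Suppose that $|X|\le3$, that $K[M]$ is prime and that $r$ is not involutive. By Corollary~\ref{matched}, $\Omega\ne1$ and $k=|P|<|X|$. Since $\Omega$ acts faithfully on the components, there are two of them and they are interchanged by an automorphism. This is impossible, as their sizes are $1$ and $2$.
\end{proof}

The solutions of Example~\ref{counter} satisfy $r^3=r$, because $s^3=s$. The next example shows that, for solutions with a prime structure algebra, the images of the powers of $r$ can decrease for arbitrarily many steps.

\begin{example}
Let $V$ be a finite abelian group acting faithfully on $\{1,\dots,k\}$, and let $\theta$ be a nilpotent endomorphism of $V$. There is a left non-degenerate solution on $X=\{1,\dots,k\}\times V$, with a prime structure algebra, such that the image of $r^l$ has $k^2|V|\,|\theta^l(V)|$ elements for every $l\geq 0$.
\end{example}

\begin{proof}
The formula $\sigma_{(j,w)}(i,v)=(i,w+\theta(v-w))$ defines a shelf with components $\{i\}\times V$. It is admissible, because $\theta$ is nilpotent and $1-\theta$ is bijective. Its sections are the sets $\{1,\dots,k\}\times\{v\}$. Each $w\in V$ acts by the automorphism $(i,v)\mapsto(w(i),w+v)$. This makes $\Z^k\rtimes V$ a regular subgroup of $\Gamma$ that embeds in $\Z^k\rtimes\Sym_k$. So Theorems~\ref{classif} and~\ref{prime} give a solution $r$ with a prime structure algebra.

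The map $s$ is the product of the flip on $\{1,\dots,k\}^2$ and an endomorphism of $V^2$. This endomorphism fixes the diagonal pointwise and induces $-\theta$ on the quotient by the diagonal. Since $r$ is conjugate to $s$, the formula follows.
\end{proof}

\section{Structure algebras of finite global dimension}

For bijective non-degenerate solutions, primeness and finite global dimension of $K[M]$ are both equivalent to $r$ being involutive. We have seen that the first equivalence fails for arbitrary left non-degenerate solutions. We finish by showing that the second one persists. In \cite{CJKV} it is proved under the assumption that $K[M]$ is right Noetherian.

In this section $A$ is written multiplicatively, and $K[A]$ and $K[M]$ are graded by length. The Hilbert series of an $\N$-graded module $V$ is denoted by $H_V(t)$.

\begin{lemma}\label{hilbert}
Let $V$ be a finitely generated $\N$-graded left $K[A]$-module, and suppose that $xV\neq0$ for at most $d$ elements $x\in X$. Then $(1-t)^dH_V(t)$ is a polynomial.
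\end{lemma}

\begin{proof}
We use induction on $d$. If $xV=0$ for all $x\in X$, then $V$ is finite dimensional and the claim is clear. Otherwise, choose $x$ with $xV\ne0$. By Theorem~\ref{known}, all subquotients of $V$ are finitely generated. So the induction hypothesis, with $d-1$, applies to every graded subquotient annihilated by $x$.

Since $ax^l=x^l\sigma_x^l(a)$ for $a\in A$, the subspaces $x^lV$ are submodules. Put $U=x^NV$. Then $V/U$ has a finite filtration whose factors are annihilated by $x$. So $(1-t)^{d-1}H_{V/U}(t)$ is a polynomial.

As $\sigma_x^N$ is idempotent, $ax^N=x^N\sigma_x^N(a)=\sigma_x^N(a)x^N$. Thus $a$ and $\sigma_x^N(a)$ act in the same way on $U$. If $u\in U$ and $xu=0$, then
$$xau=x\sigma_x^N(a)u=\sigma_x^{N-1}(a)xu=0.$$
Hence $U'=\{u\in U\mid xu=0\}$ is a submodule. Both $U'$ and $U/xU$ are annihilated by $x$, and
$$(1-t)H_U(t)=H_{U/xU}(t)-tH_{U'}(t).$$
The result follows.
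\end{proof}

\begin{theorem}\label{gldim}
Let $(X,r)$ be a finite left non-degenerate solution and $K$ a field. Then $K[M]$ has finite left or right global dimension if and only if $r$ is involutive.
\end{theorem}

\begin{proof}
If $r$ is involutive, then it is non-degenerate \cite{JO}, and $K[M]$ has finite global dimension by \cite{GV}.

Conversely, suppose that one of the global dimensions is finite. Then the weak dimension is finite. Since $K[M]$ is left Noetherian and connected graded, the minimal graded free resolution of the trivial left module $K$ is finite and has finitely generated terms. So $H_{K[M]}(t)p(t)=1$ for a polynomial $p$ with $p(0)=1$. Now $H_{K[M]}=H_{K[A]}$. By Lemma~\ref{hilbert}, $p$ divides $(1-t)^{|X|}$. Hence $H_{K[M]}(t)=(1-t)^{-d}$ for some $d$, and the coefficient of $t$ shows that $d=|X|$. So $K[M]$ has Gelfand-Kirillov dimension $|X|$, and $r$ is involutive by Theorem~\ref{known}.
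\end{proof}

\end{document}
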